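\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\la}{\lessapprox}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title{Shifted sums of Hecke eigenvalue squares in short ranges of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of a holomorphic Hecke cusp form for $SL(2,\mathbb Z)$. We prove that for $X^{\frac2{15}+\epsilon}\le H\le X$,
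$$\sum_{X\le n\le 2X}\lambda_f(n)^2\lambda_f(n+h)^2=B_hX+O_{f,\epsilon}(X^{1-\delta})$$
for all but $O_{f,\epsilon}(HX^{-\delta})$ integers $h\in[1,H]$, where $\delta=\delta(\epsilon)>0$. Kim obtained this asymptotic for $H\ge X^{\frac23+\epsilon}$, with savings of powers of $\log X$. We use the circle method. Type II sums are treated by the Guth--Maynard large value estimate on the major arcs, and by a bilinear form in determinants on the minor arcs. For the remaining sums of symmetric square coefficients we use Voronoi summation, a sieve on Farey fractions, and a bound for sums of products of Kloosterman sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be a holomorphic Hecke cusp form for $SL(2,\mathbb Z)$ with normalized Hecke eigenvalues $\lambda_f(n)$. Deligne's bound gives $|\lambda_f(n)|\le d_2(n)$, and the Hecke relations give
\begin{equation}\label{hecke}
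\lambda_f(n)^2=\sum_{m\mid n}b(m),\qquad b(m):=\lambda_f(m^2).
\end{equation}
By the work of Rankin and Selberg, $\lambda_f(n)^2$ has a positive mean value. Its Dirichlet series has degree four, so its shifted sums are analogous to those of $d_4(n)$.

Baier, Browning, Marasingha and Zhao \cite{BBMZ} evaluated $\sum d_3(n)d_3(n+h)$ with a power saving for almost all $h\le H$ when $H\ge X^{\frac13+\epsilon}$. Matom\"aki, Radziwi\l\l{} and Tao \cite{MRT1} treated $d_k(n)d_l(n+h)$ for $H\ge X^{\frac8{33}+\epsilon}$, saving any power of $\log X$. Kim adapted their method to Hecke eigenvalue squares.

\begin{Theorem-non}\cite[Theorem 1.1]{Kim}
Let $A\in\mathbb N$ and $X^{\frac23+\epsilon}\le H\le X^{1-\epsilon}$. For certain constants $B_h$, the formula
$$\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2=B_hX+O_{f,A,\epsilon}\big(X(\log X)^{-A}\big)$$
has $O_{f,A,\epsilon}(H(\log X)^{-3A})$ exceptions $h\in[1,H]$.
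\end{Theorem-non}

Much less averaging is needed if a small saving suffices. The leading term for $d_k(n)d_l(n+h)$ was obtained in \cite{MRT2} with $H$ a power of $\log X$. Recently Walsh \cite{Walsh}, using the dilation graphs of \cite{OAI}, obtained it for each fixed $h$, saving some fixed power of $\log X$. He remarks that his strategy should adapt to $\lambda_f(n)^2$. These arguments discard the integers with few small prime factors, so they do not save an arbitrary power of $\log X$.

One difficulty in \eqref{hecke} is that $b$ is essentially the coefficient sequence of a cusp form on $GL(3)$, and cannot be factored further. For $GL(3)\times GL(3)$ shifted sums averaged over $h$ without absolute values, power savings were proved for $H\ge X^{\frac14+\epsilon}$ by Dasgupta, Leung and Young \cite{DLY}, and for $H\ge X^{\frac16+\epsilon}$ by Pal and Pal \cite{PP}. A result for almost all $h$ must also allow an arbitrary twist $e(\alpha h)$.

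\subsection{Main results}
Let $c_q(h)$ be the Ramanujan sum, and put
$$\sigma_q:=\lim_{R\to\infty}\sum_{\substack{m\le R\\ q\mid m}}\frac{b(m)}m,\qquad B_h:=\sum_{q=1}^\infty c_q(h)\sigma_q^2 .$$
We show in Subsection 3.1 that these converge, that $B_h\ll_f d_2(h)$, and that $B_h$ is the singular series of \cite{Kim}.

\begin{Th}\label{main}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $X^{\frac2{15}+\epsilon}\le H\le X$ and $0\le h_0\le X$, then
$$\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2=B_hX+O_{f,\epsilon}(X^{1-\delta})$$
for all but $O_{f,\epsilon}(HX^{-\delta})$ integers $h\in(h_0,h_0+H]$.
\end{Th}

Thus $\frac23$ is lowered to $\frac2{15}$, and both the error term and the exceptional set save a power of $X$.

\begin{Rem}
One expects the same formula for every $h$. We do not prove this, nor do we reach $H=X^\epsilon$. The exponent $\frac2{15}$ enters only in Subsection 3.3, through the large value problem that gives the same exponent for the prime number theorem in almost all short intervals in \cite{GM}. The rest of the proof works for $H\ge X^{\frac18+\epsilon}$.
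\end{Rem}

\subsection{Sketch of proof}
The divisors $m\le X^{1/10}$ in \eqref{hecke} give the main term. For the other divisors, we show that the exponential sum has only a small part of its $L^2$ mass on any arc of length $2/H$. This criterion comes from \cite{MRT1}. We write $n=dm$ and localize both variables.

Suppose that $d$ and $m$ are both large. On the major arcs we pass to Dirichlet polynomials and apply \cite{GM}. On the minor arcs we regard $dm-d'm'$ as the determinant of the vectors $(d,m')$ and $(d',m)$, as in \cite{DFI}. In a reduced basis adapted to a thin sector, the kernel becomes a tensor product of two Vinogradov matrices. This argument works for $H\ge X^\epsilon$.

When $d$ is small, we sample the exponential sum of the symmetric square coefficients near fractions $a/(rn)$ and apply Voronoi summation. Factorable moduli were used in a related problem by Munshi \cite{Munshi}. Here we need them to cover the circle apart from a set of measure less than $X^{-1/2}$, and we obtain this from Young's large sieve for rationals \cite{Young}. We then meet bilinear forms in Kloosterman sums modulo $r$, over intervals of length $r^{3/4}$, and must beat the P\'olya--Vinogradov bound. A trace estimate shows that the matrix has few large singular values. A small prime factor of $r$ converts this into a bound for the largest one. The trace estimate uses Xu's idea \cite{Xu} of deducing a stratification from moments, as developed in \cite{FKMS}.

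As in \cite{Kim}, we also use a bound of Miller.

\begin{Lemma}[{\cite[Theorem 1.1]{Miller}, \cite[Lemma 1.3]{Kim}}]\label{miller}
Uniformly in $\alpha\in\mathbb R$, we have $\sum_{m\le x}b(m)e(m\alpha)\ll_{f,\epsilon}x^{\frac34+\epsilon}$. In particular, the sum of $b(m)$ over $m\le x$ in any arithmetic progression is $O_f(x^{4/5})$.
\end{Lemma}

\subsection{Corollary}
The averaged statement \cite[Corollary 1.8]{Kim} improves in the same way.

\begin{Cor}
Under the hypotheses of Theorem \ref{main},
$$\sum_{h_0<h\le h_0+H}\Big|\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2-B_hX\Big|\ll_{f,\epsilon}HX^{1-\frac\delta2}.$$
\end{Cor}
\begin{proof}
By Deligne's bound and $B_h\ll d_2(h)$, each exceptional $h$ contributes $O(X^{1+\delta/2})$.
\end{proof}

\section{Notation and the circle method}

\subsection{Notation}
Implied constants may depend on $f$ and on all fixed parameters and weights. We write $F\la G$ if $F\ll_{\epsilon'}X^{\epsilon'}G$ for every $\epsilon'>0$. When the main parameter is called $Y$ or $N$, it replaces $X$ in this definition. It is always assumed large. We put $e(x)=e^{2\pi ix}$. A star restricts a sum to reduced residues, $\bar a$ is a modular inverse, and $S(a,b;q)$ is the Kloosterman sum. We fix a Schwartz function $W\ge0$ with $W\ge1$ on $[-1,1]$ and $\widehat W$ supported in $[-1,1]$.

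For a finitely supported $g:\mathbb Z\to\mathbb C$ and $H\ge2$, let
$$S_g(\beta):=\sum_ng(n)e(n\beta),\qquad \E(g;\alpha,H):=\int_{|\beta-\alpha|\le\frac1H}|S_g(\beta)|^2d\beta,$$
and $\|g\|_{(H)}^2:=\sup_\alpha\E(g;\alpha,H)$. This norm decreases as $H$ increases. For $d\in\mathbb N$ and any interval $J$,
\begin{equation}\label{norm}
\|g\|_{(H)}\le\|g\|_2,\qquad\|g(\cdot/d)\|_{(H)}\le\|g\|_{(H)},\qquad\|g1_J\|_{(H)}\ll\log(2+|J|)\,\|g\|_{(H)}.
\end{equation}
Here $g(\cdot/d)$ is supported on multiples of $d$, and the second inequality is a change of variable. The third follows from the $L^1$ bound for the Dirichlet kernel.

Let $A(m,n)$ be the Fourier coefficients of the symmetric square lift of $f$. Then $A(m,n)\ll_{\epsilon'}(mn)^{\epsilon'}$ and
\begin{equation}\label{bA}
b(m)=\sum_{l^2\mid m}\mu(l)A(1,m/l^2).
\end{equation}

\subsection{The circle method}
The following is a form of \cite[Proposition 3.1]{MRT1}.

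\begin{Lemma}\label{corr}
For finitely supported real $g_1,g_2$ and any $h_0$,
$$\sum_{|h-h_0|\le H}\Big|\sum_ng_1(n)g_2(n+h)\Big|^2\ll H\|g_1\|_{(H)}^2\|g_2\|_2^2 .$$
The same holds with $g_1,g_2$ interchanged on the right.
\end{Lemma}
\begin{proof}
The inner sum is $\int_0^1S_{g_1}(\alpha)\overline{S_{g_2}(\alpha)}e(h\alpha)d\alpha$. Insert $W((h-h_0)/H)$ and apply Poisson summation. This bounds the left side by
$$\ll H\iint_{\|\alpha-\beta\|\le\frac1H}|S_{g_1}(\alpha)S_{g_2}(\beta)|\,|S_{g_1}(\beta)S_{g_2}(\alpha)|\,d\alpha\,d\beta .$$
Now use $2xy\le x^2+y^2$.
\end{proof}

Put $F^\sharp(n):=\sum_{m\mid n,\ m\le X^{1/10}}b(m)$ and $F^\flat(n):=\lambda_f(n)^2-F^\sharp(n)$.

\begin{Prop}[Main term]\label{Pmain}
For $1\le h\le2X$,
$$\sum_{X\le n\le2X}F^\sharp(n)F^\sharp(n+h)-B_hX\la X^{\frac{99}{100}}.$$
\end{Prop}

Fix a smooth $V\ge0$ supported in $[1,2]$ with $\sum_{i\in\mathbb Z}V(x/2^{i/2})=1$ for $x>0$. Let
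\begin{equation}\label{typeII}
g=u*v,\qquad u(d)=V(d/D),\qquad v=b1_{(M,2M]},\qquad Y=DM.
\end{equation}
In the next two propositions we fix $\eta>0$ and $\frac2{15}<\theta\le\frac16$, and then a sufficiently small $\kappa=\kappa(\eta,\theta)>0$. We assume $D,M\ge Y^\eta$, and put $H=Y^\theta$, $K=Y^\kappa$ and
$$\mathcal M:=\bigcup_{q\le K}\bigcup_{a\in\mathbb Z}\Big[\frac aq-\frac KH,\frac aq+\frac KH\Big].$$

\begin{Prop}[Major arc estimate]\label{Pmajor}
If $\alpha\in\mathcal M$, then $\E(g;\alpha,H)\la YK^{-2}$.
\end{Prop}

\begin{Prop}[Minor arc estimate]\label{Pminor}
If $\alpha\notin\mathcal M$, then $\E(g;\alpha,H)\la YK^{-1/3}$.
\end{Prop}

The last proposition covers small $D$.

\begin{Prop}[$GL(3)$-estimate]\label{PGL3}
For every $\epsilon>0$ there is $\delta_0>0$ such that
$$\|A(1,\cdot)1_{(N,2N]}\|^2_{(H)}\ll N^{1-\delta_0}\qquad\text{whenever } H\ge N^{\frac18+\epsilon}.$$
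\end{Prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{Pmain}--\ref{PGL3}]
We may assume $\epsilon\le\frac1{30}$. We claim that for some $\delta_1>0$,
\begin{equation}\label{flat}
\|F^\flat1_{[1,4X]}\|_{(H)}^2\ll X^{1-\delta_1}.
\end{equation}
On $[1,4X]$, the function $F^\flat$ is a sum of $O(\log^2X)$ functions \eqref{typeII} with $M\ge X^{1/10}$ and $Y\le4X$. By \eqref{norm} it suffices to bound $\|g\|_{(H)}$ for each of them. Let $\delta_0\le\frac1{100}$ be admissible in Proposition \ref{PGL3} for $H\ge N^{2/15}$, and let $\eta=\delta_0/20$.

If $Y\le X^{1-\eta}$, we use $\|g\|_2^2\la Y$. If $Y>X^{1-\eta}$ and $D\ge Y^\eta$, we use Propositions \ref{Pmajor} and \ref{Pminor} with $\theta=\frac2{15}+\frac\epsilon2$, noting that $Y^\theta\le H$.

In the remaining case $M\ge X^{1-2\eta}$ and $\|g\|_{(H)}\ll X^\eta\|v\|_{(H)}$. Insert \eqref{bA}. The terms with $l>X^{1/100}$ add up to a function which is $\la1$ and is supported on $O(X^{99/100})$ integers. For each smaller $l$ we have $M/l^2\ge X^{1/2}$. By \eqref{norm} and Proposition \ref{PGL3}, such an $l$ contributes $O(X^{\frac12-\frac{\delta_0}4}/l)$ to $\|v\|_{(H)}$. Hence $\|g\|_{(H)}^2\la X^{1+2\eta-\delta_0/2}$, which proves \eqref{flat}.

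We now write
$$\lambda_f(n)^2\lambda_f(n+h)^2=F^\sharp(n)F^\sharp(n+h)+F^\flat(n)\lambda_f(n+h)^2+F^\sharp(n)F^\flat(n+h).$$
All the functions here are $\la1$. Proposition \ref{Pmain} treats the first term, and Lemma \ref{corr} with \eqref{norm} and \eqref{flat} treats the other two. For some $\delta>0$ we obtain
$$\sum_{h_0<h\le h_0+H}\Big|\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2-B_hX\Big|^2\ll HX^{2-3\delta}.$$
Chebyshev's inequality completes the proof.
\end{proof}

\section{Major arc estimates}

\subsection{Proof of Proposition \ref{Pmain}}
Let $\sigma_q(R)=\sum_{m\le R,\,q\mid m}b(m)/m$. By Lemma \ref{miller} and partial summation, $\sigma_q$ exists and $\sigma_q-\sigma_q(R)\ll R^{-1/5}$, uniformly in $q$. Trivially $\sigma_q(R)\ll R^{\epsilon'}/q$. Taking $R=q^5$ gives $\sigma_q\ll q^{-1+\epsilon'}$ for every $\epsilon'>0$. Since
\begin{equation}\label{ram}
\sum_q|c_q(h)|q^{-4/3}\le\sum_q(q,h)q^{-4/3}\ll d_2(h),
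\end{equation}
we get $B_h\ll d_2(h)$. For $(a,q)=1$, \eqref{hecke} and Lemma \ref{miller} also give
$$\sum_{n\le x}\lambda_f(n)^2e(an/q)=x\sigma_q(R)+O_{q,R}(1)+O(xR^{-1/5}).$$
So $\sigma_q$ is the mean value of $\lambda_f(n)^2e(an/q)$, from which the singular series in \cite[Section 3]{Kim} is formed.

Now take $R=X^{1/10}$. The conditions $m\mid n$ and $m'\mid n+h$ define a residue class, or the empty set, of density
$$\frac{1_{(m,m')\mid h}}{[m,m']}=\frac1{mm'}\sum_{q\mid(m,m')}c_q(h).$$
Therefore the sum in Proposition \ref{Pmain} is $X\sum_qc_q(h)\sigma_q(R)^2+O(R^3)$. The bounds above give $\sigma_q^2-\sigma_q(R)^2\la R^{-1/10}q^{-4/3}$, and \eqref{ram} finishes the proof. \qed

\subsection{Dirichlet polynomials}

\begin{Lemma}\label{gall}
Let $|g|\le1$ be supported in $[Y,4Y]$, and let $1\le L^2\le H\le Y$. With $G(t)=\sum_ng(n)n^{-it}$,
$$\E(g;0,H)\ll\frac1Y\int_{|t|\le L^2Y/H}|G(t)|^2dt+\frac Y{L^2}.$$
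\end{Lemma}
\begin{proof}
Let $T=LY/H$ and $g^*(y)=\sum_{y<n\le y\exp(1/T)}g(n)$. Then
$$\sum_{x<n\le x+H/2}g(n)=T\int_x^{x+H/2}g^*(y)\frac{dy}y+O(H/L).$$
Gallagher's lemma \cite[Lemma 1.9]{Mont}, the Cauchy--Schwarz inequality and Plancherel's theorem for the Mellin transform give
$$\E(g;0,H)\ll\frac{T^2}Y\int_0^\infty|g^*(y)|^2\frac{dy}y+\frac Y{L^2}\ll\frac1Y\int_{\mathbb R}|G(t)|^2\min\Big(1,\frac{T^2}{t^2}\Big)dt+\frac Y{L^2}.$$
By the mean value theorem, $|t|>LT$ contributes $O(T/L+Y/L^2)=O(Y/L^2)$.
\end{proof}

\begin{Lemma}[{\cite[Theorem 1.1]{GM}}]\label{gm}
Let $|b_n|\le1$. The number of points in a $1$-separated subset of $[0,T]$ at which $|\sum_{N\le n\le2N}b_nn^{it}|\ge Z$ is at most
$$T^{o(1)}\big(N^2Z^{-2}+N^{18/5}Z^{-4}+TN^{12/5}Z^{-4}\big).$$
\end{Lemma}

\subsection{Proof of Proposition \ref{Pmajor}}
For some $q\le K$ we have $\E(g;\alpha,H)\le\E(g;a/q,H/(2K))$. Split $d$ and $m$ into residue classes modulo $q$, at the cost of a factor $K^4$, and apply Lemma \ref{gall} with $L=K^3$. It suffices to show that
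\begin{equation}\label{UV}
\int_{|t|\le T}|\mathcal U(t)\mathcal V(t)|^2dt\la YK^{-6},\qquad T=2K^7Y^{1-\theta},
\end{equation}
where, for arbitrary classes $r,r'$,
$$\mathcal U(t)=D^{-\frac12}\sum_{d\equiv r\,(q)}u(d)d^{-it},\qquad\mathcal V(t)=M^{-\frac12}\sum_{m\equiv r'\,(q)}v(m)m^{-it}.$$

Let $T_0=Y^{\eta/10}$. For $|t|\le T_0$, Lemma \ref{miller} gives $\mathcal V(t)\ll T_0M^{3/10}$. This range contributes $O(T_0^3YM^{-2/5})=O(Y^{1-\eta/10})$.

For $T_0\le|t|\le T$, van der Corput's derivative tests \cite[Chapter 8]{IK} give
\begin{equation}\label{vdc}
|\mathcal U(t)|^2\ll DY^{-c},\qquad c=c(\eta)>0.
\end{equation}
Moreover, for any $1$-separated set $\mathcal W$ in this range,
\begin{equation}\label{fourth}
\sum_{t\in\mathcal W}|\mathcal U(t)|^4\la K^{O(1)}T.
\end{equation}
To see this, remove the factor $(r,q)$ from $d$ and detect the congruence by characters. Apply Mellin inversion to $V$ and move to the critical line. The polar term is negligible because $|t|\ge T_0$. Then \eqref{fourth} follows from H\"older's inequality and the fourth moment of Dirichlet $L$-functions \cite[Theorem 10.1]{Mont}.

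Write $D=Y^\tau$. By dyadic decomposition, it is enough to consider a $1$-separated set of $Y^w$ points in this range on which $|\mathcal U|^2\asymp Y^x$ and $|\mathcal V|^2\asymp Y^y$. We assume that $w+x+y\ge1-6\kappa$ and seek a contradiction. We write $\preceq$ for an inequality valid up to $O(\kappa)$.

By \eqref{vdc}, $x\preceq\tau-c$, so
\begin{equation}\label{wy}
w+y\succeq1-\tau+c.
\end{equation}
The discrete mean value theorem gives $w+y\preceq\max(1-\theta,1-\tau)$. By \eqref{wy} it follows that $w+y\preceq1-\theta$. Hence $x\succeq\theta$ and $\tau\ge\frac2{15}$. Lemma \ref{gm} applied to $\mathcal V$ gives
$$w\preceq\max\Big(1-\tau-y,\ \tfrac85(1-\tau)-2y,\ 1-\theta+\tfrac25(1-\tau)-2y\Big),$$
and the first alternative is excluded by \eqref{wy}. Since $(w+2x)+(w+2y)\succeq2$, we deduce
\begin{equation}\label{lower}
w+2x\succeq\min\Big(\frac25+\frac85\tau,\ \frac{11}{15}+\frac25\tau\Big).
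\end{equation}
On the other hand, the mean value theorem for $\mathcal U^i$ gives $w+ix\preceq\max(1-\theta,i\tau)$ for $i=3,4$. Using $x\succeq\theta$, we obtain
$$w+2x\preceq\begin{cases}
1-3\theta&\text{if }\frac2{15}\le\tau\le\frac5{24}\quad(\text{from }i=4),\\
\max(1-2\theta,3\tau-\theta)&\text{if }\frac5{24}\le\tau\le\frac13\quad(\text{from }i=3),\\
1-\theta&\text{if }\tau\ge\frac13\quad(\text{from \eqref{fourth}}).
\end{cases}$$
With $\frac2{15}$ in place of $\theta$, each of these expressions is at most the right side of \eqref{lower} in its range. Hence $\theta-\frac2{15}\ll\kappa$, which is false for small $\kappa$. This proves \eqref{UV}. \qed

\section{Minor arc estimate}

In this section we prove Proposition \ref{Pminor}. We use only the sizes and supports of $u$ and $v$. So we may assume that $|u|,|v|\le1$ and, by symmetry, that $D\le M$. We have $K\le\min(D,\sqrt H)$. Put $L=K^{1/3}$.

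Let $\Phi$ be smooth and supported in $[-1,1]$, with $\widehat\Phi\ge1_{[-1,1]}$. For integer points $z=(d,m')$ and $z'=(d',m)$ of $[D,2D]\times[M,2M]$, put $z\wedge z'=dm-d'm'$ and $\xi(z)=u(d)v(m')$. Fourier inversion gives
\begin{equation}\label{det}
\E(g;\alpha,H)\le\frac1H\sum_{z,z'}\xi(z)\xi(z')e(\alpha\,z\wedge z')\Phi\Big(\frac{z\wedge z'}H\Big).
\end{equation}

\subsection{Decomposition into sectors}
Let $\Delta=H/D^2$, and let $\mathcal S_i$ be the set of points $(d,m)$ of the box with $i\Delta\le m/d<(i+1)\Delta$. If $z\in\mathcal S_i$ and $|z\wedge z'|\le H$, then $z'\in\mathcal S_i^+:=\mathcal S_{i-1}\cup\mathcal S_i\cup\mathcal S_{i+1}$. On $\mathcal S_i^+$ we have $|m-i\Delta d|\le4H/D$.

Call $i$ \emph{good} if some element of $SL(2,\mathbb Z)$ maps $\mathcal S_i^+$ into a box $|x|\le X_1$, $|y|\le X_2$ with
\begin{equation}\label{box}
X_1X_2\asymp L^2H,\qquad X_1,X_2\ge K.
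\end{equation}

\begin{Lemma}\label{sectors}
The sets $\mathcal S_i$ with $i$ not good contain $\la Y/L$ points in total.
\end{Lemma}
\begin{proof}
Suppose $D\le L\sqrt H$. Take $x=d$ and $y=m-ad$, where $a$ is an integer nearest to $i\Delta$. Then $X_1=2D$ and $X_2=5L^2H/D$ are admissible, so every $i$ is good.

Otherwise let $r_0=D/\sqrt H$. Choose coprime $a,r$ with $1\le r\le r_0$ and $|ri\Delta-a|\le1/r_0$. Choose $a',r'$ with $ra'-r'a=1$ and $0\le r'\le r$, and put $x=a'd-r'm$, $y=rm-ad$. On $\mathcal S_i^+$ we have $|y|\le6\sqrt H$ and $rx+r'y=d$. If $r>r_0/L$, then $|x|\le8L\sqrt H$, and $i$ is good with $X_1=X_2=8L\sqrt H$.

The points to be counted therefore satisfy $|rm-ad|\le6\sqrt H$ for some $a$ and some $r\le r_0/L$. For fixed $d$ and $r$, this leaves $O(\sqrt H+(r,d))$ classes of $m$ modulo $d$. Summing over $d$ and $r$ gives $\la Mr_0\sqrt H/L=Y/L$ points.
\end{proof}

\subsection{Proof of Proposition \ref{Pminor}}
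There are $\la Y$ pairs with $z\wedge z'=0$. Let $\gamma$ be the greatest common divisor of the coordinates of $z$. The equation $z\wedge z'=h$ requires $\gamma\mid h$, and then has $O(\gamma)$ solutions $z'$. So each $z$ has $O(H)$ partners with $0<|z\wedge z'|\le H$. By Lemma \ref{sectors}, the points $z$ in sectors that are not good contribute $\la Y/L$ to \eqref{det}.

For good $i$, restrict to $z\in\mathcal S_i$ and $z'\in\mathcal S_i^+$, and then write $\Phi$ as the integral of its Fourier transform. Up to a negligible error, this replaces $\alpha$ by numbers $\beta$ with $|\beta-\alpha|\le K/(2H)$. By Dirichlet's theorem there is a reduced fraction with $q\le2H/K$ and $|\beta-a/q|\le K/(2qH)$. Since $\alpha\notin\mathcal M$, we have $q>K$.

In the new coordinates the kernel is $e(\beta xy')e(-\beta x'y)$. Up to the order of its columns, this is the tensor product of the matrix $(e(\beta xy))_{|x|\le X_1,|y|\le X_2}$ and its adjoint. Its operator norm is thus the square of the norm of that matrix. By Vinogradov's bilinear bound \cite[Lemma 13.8]{IK} and \eqref{box}, this square is
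$$\la\frac{X_1X_2}q+X_1+X_2+q\ll\frac{L^2H}K.$$
Since $\sum_i|\mathcal S_i^+|\ll Y$, the good sectors contribute $\la YL^2/K=Y/L$. \qed

\section{$GL(3)$-estimate}

In this section we prove Proposition \ref{PGL3}, assuming the next proposition. Let $p$ be a prime and $c\in\F_p^\times$. Define matrices indexed by $\F_p^\times$ by
\begin{equation}\label{Udef}
U(a,a')=p^{-1}S(c\,\overline{aa'},1;p),\qquad\mathsf D_h=\operatorname{diag}\big(e(ha/p)\big),
\end{equation}
and put $\T_k(\mathbf h)=\tr(\mathsf D_{h_1}U\mathsf D_{h_2}U\cdots\mathsf D_{h_k}U)$ for $\mathbf h\in\F_p^k$.

\begin{Prop}\label{Ptrace}
There are an even integer $k\ge4$ and a constant $C$ with the following property. For all $p$ and $c$ there are closed subvarieties $Z_2,Z_4\subset\mathbb A^k_{\F_p}$, of total degree at most $C$ and of codimension at least $2$ and $4$ respectively, such that
$$|\T_k(\mathbf h)|\le C\ \ (\mathbf h\notin Z_2),\qquad|\T_k(\mathbf h)|\le C\sqrt p\ \ (\mathbf h\notin Z_4),\qquad|\T_k(\mathbf h)|\le p\ \ (\text{all }\mathbf h).$$
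\end{Prop}

\subsection{Notation}
We may assume that $\epsilon$ is small and $H=N^{\frac18+\epsilon}$. Fix $k$ as in Proposition \ref{Ptrace} and an integer $j\ge2/\epsilon$. From now on
$$P=N^{\frac1{2j+1}},\qquad s\text{ is a prime with }s\asymp P^{\frac1{100j}},\qquad K=s^{\frac1{100k}},\qquad R_0=\frac{\sqrt{N/s}}P .$$
Thus $H\ge P^3N^{1/8}$. Let $\mathcal N$ be the set of products $n=dp$ of primes $d\in(P,2P]$ and $p\in(4P,8P]$.

Fix $V_0\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$, and let $S(\beta)=\sum_nA(1,n)V_0(n/N)e(n\beta)$. By \eqref{norm}, it is enough to prove that for every $\alpha$,
\begin{equation}\label{goal}
\int_{|\beta-\alpha|\le\frac1H}|S(\beta)|^2d\beta\la NK^{-2}.
\end{equation}
We give the unimodular lattice
$$\Lambda(\beta,N)=\big\{\big(q/\sqrt N,\ \sqrt N(q\beta-a)\big):(q,a)\in\mathbb Z^2\big\}$$
the supremum norm, and refer to its vectors by the pairs $(q,a)$. Let $E_0\subset\mathbb R/\mathbb Z$ be the set of $\beta$ for which it has a nonzero vector of norm at most $1/K$.

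\subsection{Voronoi summation}
Put $\varphi_{a,q}(m)=q^{-1/2}S(\bar a,m;q)$. For $\nu\mid q$ and any finitely supported sequence $x$, Parseval's identity modulo $q/\nu$ gives
\begin{equation}\label{parseval}
\frac1\nu\sums_{a\bmod q}\Big|\sum_mx_m\varphi_{a,q/\nu}(m)\Big|^2\le\sums_{y\bmod q/\nu}\Big|S_x\Big(\frac y{q/\nu}\Big)\Big|^2.
\end{equation}

\begin{Lemma}\label{voronoi}
Let $(a,q)=1$, $1\le q,T\le N$, $|\gamma|\le T/N$ and $N^{\epsilon'-1}(qT)^3\le M\le N^6$, where $\epsilon'>0$ is fixed. Then
$$\Big|S\Big(\frac aq+\gamma\Big)\Big|^2\la1+N\sum_\pm\sum_{\nu\mid q}\frac1\nu\int_{|t|\le N^{\epsilon'}T}\Big|\sum_mx_m\varphi_{a,q/\nu}(m)\Big|^2dt.$$
Here $x_m=A(|m|,\nu)|m|^{-\frac12-it}$ for $0<\pm m\le M/\nu^2$, and $x_m=0$ otherwise. In particular $\|x\|_2\la1$.
\end{Lemma}
\begin{proof}
Let $\psi(y)=V_0(y/N)e(\gamma y)$, with Mellin transform $\tilde\psi$. The Voronoi formula \cite[Theorem 1.18]{MS} states that
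$$S\Big(\frac aq+\gamma\Big)=q\sum_\pm\sum_{\nu\mid q}\sum_{m\ge1}\frac{A(m,\nu)}{\nu m}S(\bar a,\pm m;q/\nu)\frac1{2\pi i}\int_{(\sigma)}\Big(\frac{\nu^2m}{q^3}\Big)^{-z}G_\pm(z)\tilde\psi(-z)dz.$$
The gamma factors $G_\pm$ depend only on $f$. They are holomorphic for $\sigma=\Re z>-1$, and are $O_\sigma((1+|z|)^{3\sigma+3/2})$ there. We have $\tilde\psi(-z)\ll_{\sigma,B}N^{-\sigma}(1+|z|/T)^{-B}$ for every $B$.

Taking $\sigma$ large shows that the terms with $\nu^2m>M$ are negligible. For the others take $\sigma=-\frac12$ and truncate the integral at $|\Im z|\le N^{\epsilon'}T$. Now apply the Cauchy--Schwarz inequality and $\int|\tilde\psi(\frac12-it)|^2dt\ll N$.
\end{proof}

\begin{Lemma}\label{cusp}
We have $|S(\beta)|^2\la N^{3/2}$ for all $\beta$, and $\int_{E_0}|S(\beta)|^2d\beta\la NK^{-2}$.
\end{Lemma}
\begin{proof}
Sum Lemma \ref{voronoi} over $a$ and use \eqref{parseval}. Extend the sum over $y$ to all residues, so that $m$ splits into classes modulo $q/\nu$. The Montgomery--Vaughan mean value theorem \cite{MV} in each class gives
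$$\sums_{a\bmod q}\Big|S\Big(\frac aq+\gamma\Big)\Big|^2\la NqT+(qT)^3.$$
If $q\le\sqrt N/K$ and $|\gamma|\le1/(Kq\sqrt N)$, we take $T=\sqrt N/(Kq)$ and obtain $\la N^{3/2}/K$. Integrating over $\gamma$ and summing over $q$ proves the second claim. The same bound with $1$ in place of $K$, together with Dirichlet's theorem, proves the first.
\end{proof}

\subsection{Fractions with factorable denominators}

\begin{Lemma}[{\cite[Corollary 1.4]{Young}}, in dual form]\label{young}
Let $\chi$ run over the primitive characters of conductor at most $Q$. For any complex numbers $c_\chi$,
$$\sum_{\substack{q_1,q_2\le Z\\(q_1,q_2)=1}}\Big|\sum_\chi c_\chi\chi(q_1)\overline{\chi(q_2)}\Big|^2\ll_{\epsilon'}(Q^2+Z^2)^{1+\epsilon'}\sum_\chi|c_\chi|^2.$$
\end{Lemma}

\begin{Lemma}\label{cover}
There is a set $E_1\subset\mathbb R/\mathbb Z$ of measure $O(N^{-1/2}P^{-1/3})$ with the following property. For each $\beta\notin E_0\cup E_1$ there are $\gg P^2/(s\log P)^2$ triples $(a,r,n)$ such that
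\begin{equation}\label{triples}
n\in\mathcal N,\qquad s\mid r,\qquad K^{-2}R_0\le r\le K^2R_0,\qquad(r,n)=(a,rn)=1
\end{equation}
and $|\beta-a/(rn)|\le K^3/N$.
\end{Lemma}
\begin{proof}
We use two standard facts about a planar lattice of covolume $\mathsf v$. It has $O(1+\rho^2/\mathsf v)$ primitive vectors of norm at most $\rho$. If its minimum is at least $1/K$, it has $O(1+K\rho+\rho^2/\mathsf v)$ vectors of norm at most $\rho$. Note also that a positive integer up to $N$ has $O(1)$ prime factors exceeding $P$. Put $N_1=N/(sP)=P^{2j}/s$ and $R=\sqrt P/s$.

\emph{Step 1: the prime $p$.} Suppose that $\Lambda(\xi,N_1)$ has minimum greater than $1/K$. It then has a basis $(q_1,a_1),(q_2,a_2)$ of norm $O(K)$ with $q_1\ge q_2\ge1$. We have
\begin{equation}\label{basis}
\frac{\sqrt{N_1}}K\ll q_1\ll K\sqrt{N_1},\qquad a_1q_2-a_2q_1=\pm1,\qquad\Big|\xi-\frac{a_1}{q_1}\Big|\ll\frac{K^2}{N_1}.
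\end{equation}
For a prime $p\in(4P,8P]$, let $\Omega_p$ be the set of residues $-y/x$ with $x,y\in(R,2R]$ coprime. These residues are distinct because $4R^2<p$. Hence
$$\mu:=\sum_p\frac{|\Omega_p|}{p-1}\asymp\frac P{s^2\log P}.$$
Call the pair $(q_1,q_2)$ \emph{poor} if $q_1/q_2\in\Omega_p$ for fewer than $\mu/2$ primes $p$. Put
$$X_p=1_{p\nmid q_1q_2}\Big(1_{\Omega_p}(q_1\bar q_2)-\frac{|\Omega_p|}{p-1}\Big).$$
This is a combination of the functions $\chi(q_1)\overline{\chi(q_2)}$, with $\chi$ non-principal modulo $p$, whose coefficients have $\ell^2$ norm at most $1$.

For a poor pair, $|\sum_pX_p|\ge\mu/3$. The higher power sums of the $X_p$ are $O(P)=o(\mu^2)$. By Newton's identities,
$$\Big|\sum_{p_1<\dots<p_j}X_{p_1}\cdots X_{p_j}\Big|\gg\mu^j.$$
Lemma \ref{young} with $Q=(8P)^j$ bounds the sum of the squares of the left side, over all pairs, by $\la P^{3j}$. So there are $\la s^{4j}P^j$ poor pairs. By \eqref{basis}, the $\xi$ having a poor basis lie in a union $\mathcal B$ of at most $N$ arcs, with
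$$|\mathcal B|\la s^{4j}P^jK^2/N_1\le s^{4j+2}P^{-j}.$$
If $\xi\notin\mathcal B$, then for at least $\mu/2$ primes $p$ there is a primitive vector $(q,a)=x(q_1,a_1)+y(q_2,a_2)$ with
\begin{equation}\label{vector}
p\mid q,\qquad q\gg R\sqrt{N_1}/K,\qquad\text{norm }O(KR).
\end{equation}

\emph{Step 2: the prime $d$.} Let $E_1$ be the set of $\beta$ such that $sd\beta\in\mathcal B$ for at least half of the primes $d\in(P,2P]$. We argue as in the Tur\'an--Kubilius inequality. The function $\phi=1_{\mathcal B}-|\mathcal B|$ has Fourier coefficients $\hat\phi(m)\ll N/|m|$, so
$$\int_0^1\Big|\sum_d\phi(sd\beta)\Big|^2d\beta=\sum_{m\ne0}\Big|\sum_{d\mid m}\hat\phi(m/d)\Big|^2\ll P\sum_{m\ne0}\log(P|m|)\,|\hat\phi(m)|^2\la P(|\mathcal B|+N^{-2}).$$
Chebyshev's inequality gives $|E_1|\la s^{4j+2}P^{-j-1}=s^{4j+2}N^{-1/2}P^{-1/2}$, which is acceptable.

Let $\beta\notin E_0\cup E_1$. A vector $(q,a)$ of norm $\rho$ in $\Lambda(sd\beta,N_1)$ gives a vector $(sdq,a)$ of norm at most $2\rho\sqrt{sP}$ in $\Lambda(\beta,N)$. It lies in the sublattice of index $s$ whose first entries are divisible by $s$. This sublattice has $O(P/K^2)$ nonzero vectors of norm at most $2\sqrt{sP}/K$, and each arises from $O(1)$ primes $d$. So $\Lambda(sd\beta,N_1)$ has minimum greater than $1/K$ for all but $O(P/K^2)$ primes $d$.

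Thus \eqref{vector}, with $\xi=sd\beta$, is available for $\gg P^2/(s\log P)^2$ pairs $(d,p)$. For each of them put $n=dp$ and $r=sq/p$. Then $R_0/K\ll r\ll KR_0$ and $|\beta-a/(rn)|\ll K^2/N$. The vector $(rn,a)\in\Lambda(\beta,N)$ has norm $O(\rho_0)$, where $\rho_0=KP/\sqrt s$.

\emph{Step 3: coprimality.} We know that $(a,q)=1$. If $d\mid a$, division by $d$ gives a vector of norm $O(K/\sqrt s)$, contrary to $\beta\notin E_0$. If $s\mid a$, division by $s$ gives one of $O(K^2P^2/s^3)$ vectors of norm $O(\rho_0/s)$. In all other cases $(rn,a)$ is primitive. If moreover $(r,n)>1$, it lies in the sublattice whose first entries are divisible by $d^2$, or by $p^2$. For each prime there are $O(1+\rho_0^2/P^2)=O(1)$ such primitive vectors.

Each vector comes from $O(1)$ pairs $(d,p)$. So we discard $O(K^2P^2/s^3+P)$ pairs, which is a negligible proportion.
\end{proof}

\subsection{A large sieve inequality for Kloosterman sums}
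Call $r$ \emph{admissible} if $s\mid r$, $s^4\le r\le N$, and the squarefull part of $r$ is at most $s$. For an integer $\ell$ and units $c,c'$ modulo $r$, put
$$V_r(a,a')=\frac1r\sums_{\substack{y,y'\bmod r\\y-y'\equiv\ell}}e\Big(\frac{c\,\overline{ay}-c'\,\overline{a'y'}}r\Big),\qquad(aa',r)=1.$$

\begin{Lemma}\label{bilinear}
Let $r$ be admissible and $0<|\ell|<s$. Let $J,J'$ be intervals of length at most $(r/s^3)^{3/4}$. Then for all complex sequences $x,x'$,
$$\sums_{a\in J}\ \sums_{a'\in J'}x_ax'_{a'}V_r(a,a')\la s^{-1/k}\|x\|_2\|x'\|_2.$$
\end{Lemma}
\begin{proof}
Write $r=sr_0r_1$, where $r_1$ is the product of the primes $p\,\|\,r$ with $p\nmid s\ell$. The three factors are coprime and $r_0\le s^2$, so $J$ and $J'$ have length at most $r_1^{3/4}$. By the Chinese remainder theorem, $V_r(a,a')$ is multiplicative in $r$, up to changes of $c$ and $c'$. For a prime $p\nmid\ell$, the substitution $w=y'/y$ gives
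\begin{equation}\label{Vp}
V_p(a,a')=\frac1p\,e\Big(\frac{\bar\ell(c\bar a+c'\overline{a'})}p\Big)S(cc'\bar\ell^{\,2}\,\overline{aa'},1;p)-\frac1p.
\end{equation}
Normalize $\|x\|_2=\|x'\|_2=1$, and write $\|\cdot\|_{S_i}$ for the Schatten norms.

Consider the matrix $Z(a,a')=x_ax'_{a'}V_{sr_0}(a,a')$. By definition it is $1/(sr_0)$ times a sum of at most $sr_0$ matrices of rank one and norm at most one. So $\|Z\|_{S_1}\le1$. By \eqref{Vp} and Weil's bound, $V_s\ll s^{-1/2}$, while $|V_{r_0}|\le1$. So $\|Z\|_{S_2}\ll s^{-1/2}$. Interpolation gives $\|Z\|_{S_{k/(k-1)}}\ll s^{-1/k}$. By H\"older's inequality, it remains to prove
\begin{equation}\label{schatten}
\big\|(V_{r_1}(a,a'))_{a\in J,a'\in J'}\big\|_{S_k}\la1.
\end{equation}

Multiply out \eqref{Vp} over $p\mid r_1$. We get $\la1$ matrices. After multiplying rows and columns by numbers of modulus one, each is a submatrix of some $\mathsf U=\bigotimes_{p\mid r_1}\mathsf U_p$. Here $\mathsf U_p$ is either of the form $U$ in \eqref{Udef}, or the constant matrix $1/p$.

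Periodizing $W$, we majorize $1_J$ and $1_{J'}$ modulo $r_1$ by non-negative trigonometric polynomials with frequencies $|h|\le r_1^{1/4}$ and coefficients $O(r_1^{-1/4})$. Let $\Pi,\Pi'$ be the corresponding diagonal matrices. The $k$-th power of the Schatten norm of our submatrix is at most
\begin{equation}\label{traceavg}
\tr\big((\Pi\mathsf U\Pi'\mathsf U)^{k/2}\big)\ll r_1^{-k/4}\sum_{|h_1|,\dots,|h_k|\le r_1^{1/4}}\ \prod_p\big|\T_{k,p}(\overline{r_1/p}\ \mathbf h)\big|.
\end{equation}
Here $\T_{k,p}$ is the trace $\T_k$ modulo $p$. We have omitted the primes with constant $\mathsf U_p$, since their traces are at most $1$.

Fix $p$, and rescale the varieties of Proposition \ref{Ptrace} to absorb the factor $\overline{r_1/p}$. Let $\mathbf h\in Z_\nu$, where $\nu\in\{2,4\}$. As $i$ increases from $0$ to $k$, the dimension of the fibre of $Z_\nu$ over $(h_1,\dots,h_i)$ goes from at most $k-\nu$ to $0$. So it fails to drop for at least $\nu$ indices $i$. A failure means that the $i$-th coordinate is constant, equal to $h_i$, on a component of the previous fibre. By B\'ezout's theorem, this puts $h_i$ in a set of $O(1)$ residues determined by $h_1,\dots,h_{i-1}$. Let $\mathcal X_{p,i}$ be the union of these sets for $\nu=2,4$. Proposition \ref{Ptrace} now gives
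$$\T_{k,p}(\overline{r_1/p}\ \mathbf h)\ll\prod_{i=1}^k\big(1+p^{1/4}1_{h_i\in\mathcal X_{p,i}}\big).$$
We average over $h_k,h_{k-1},\dots,h_1$ in this order. Each average contributes a factor
$$\ll\sum_{m\mid r_1}O(1)^{\omega(m)}m^{1/4}\big(m^{-1}+r_1^{-1/4}\big)\la1.$$
So \eqref{traceavg} is $\la1$, which proves \eqref{schatten}.
\end{proof}

\begin{Lemma}\label{sieve}
Let $r$ be admissible and $M>256\,rP^4/s$. For $n\in\mathcal N$, let $J_n$ be an interval of length at most $(r/s^3)^{3/4}$. Then
$$\sum_{\substack{n\in\mathcal N\\(n,r)=1}}\ \sum_{\substack{a\in J_n\\(a,rn)=1}}\Big|\sum_{|m|\le M}x_m\varphi_{a,rn}(m)\Big|^2\la\big(M+s^{-1/k}rP^4\big)\|x\|_2^2.$$
\end{Lemma}
\begin{proof}
By duality it suffices to bound
$$\sum_mW(m/M)\Big|\sum_{n,a}G_n(a)\varphi_{a,rn}(m)\Big|^2,\qquad\text{where }\sum_n\|G_n\|_2^2=1.$$
Write $\varphi_{a,q}(m)=q^{-1/2}\sum^*_{y\bmod q}e((\overline{ay}+my)/q)$, expand the square and apply Poisson summation in $m$. Only terms with $\|y/(rn)-y'/(rn')\|\le1/M$ remain. Each has a weight $O(M)$ depending only on this difference modulo $1$.

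If $(n,n')>1$, then $r[n,n']\le128rP^3<M$. So the two reduced fractions coincide, and $n=n'$. By Parseval's identity these terms contribute $O(M)$.

If $(n,n')=1$, then $yn'-y'n\equiv\ell\pmod{rnn'}$ with $0<|\ell|\le256rP^4/M<s$. Given $\ell$, the classes of $y$ modulo $n$ and of $y'$ modulo $n'$ are determined. They produce two factors of modulus one, depending on $a$ and on $a'$ separately. Modulo $r$, we use the variables $yn'$ and $y'n$. The sum over them is $rV_r(a,a')$, with $c=n'\bar n$ and $c'=n\overline{n'}$. By Lemma \ref{bilinear}, the total is
\begin{equation*}
\la\frac{rP^4}M\sum_{n,n'}\frac M{\sqrt{nn'}}\,s^{-1/k}\|G_n\|_2\|G_{n'}\|_2\ll s^{-1/k}rP^4.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{PGL3}}
By Lemmas \ref{cusp} and \ref{cover}, the set $E_0\cup E_1$ contributes $\la NK^{-2}+NP^{-1/3}$ to \eqref{goal}. The rest contributes
\begin{equation}\label{rest}
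\la\frac{s^2}{P^2}\int_{|\gamma|\le K^3/N}\sum_{r,n,a}\Big|S\Big(\frac a{rn}+\gamma\Big)\Big|^2d\gamma,
\end{equation}
where the triples satisfy \eqref{triples} and $|a/(rn)-\alpha|\le2/H$. Apply Lemma \ref{voronoi} with $T=K^3$ and $M=K^{16}R_0P^4/s$. This is allowed because $(rnT)^3/N\ll K^{15}R_0P^4/s$. Write $\nu=\nu_1\nu_2$ with $\nu_1\mid r$ and $\nu_2\mid n$. For a fixed sign and fixed $t$, we must bound the sum over $r,\nu_1,\nu_2$ of
$$\Sigma(r,\nu_1,\nu_2)=\frac1\nu\sum_{n:\,\nu_2\mid n}\ \sum_a\Big|\sum_mx_m\varphi_{a,rn/\nu}(m)\Big|^2.$$

The reduced fractions with denominators $rn/\nu$ are $\gg\nu_1\nu_2^2/(rP^4)$ apart. So \eqref{parseval} and the classical large sieve give
$$\Sigma(r,\nu_1,\nu_2)\la\frac{K^2R_0P^4}{\nu_1\nu_2^2}.$$
There are $O(K^2R_0/s)$ values of $r$, and $O(K^2R_0/s^{3/2})$ of them are not admissible. Hence the terms in which $r$ is not admissible, or $\nu_1\ge\sqrt s$, or $\nu_2>1$, add up to $\la K^4R_0^2P^4s^{-3/2}$.

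In the other terms, $r'=r/\nu_1$ is admissible and $r'\ge R_0/s$. The variable $a$ lies in an interval of length $O(K^2R_0P^2/H)$. This is less than $(r'/s^3)^{3/4}$, since $H\ge P^3N^{1/8}$ and $R_0\le\sqrt N$. Lemma \ref{sieve} gives $\Sigma(r,\nu_1,1)\la K^2R_0P^4s^{-1/k}$.

The sum of all the $\Sigma(r,\nu_1,\nu_2)$ is therefore $\la K^4R_0^2P^4s^{-1-1/k}$. Since $sR_0^2P^2=N$, the expression \eqref{rest} is
$$\la\frac{s^2}{P^2}\cdot\frac{K^3}N\cdot NK^3\cdot K^4R_0^2P^4s^{-1-1/k}=K^{10}s^{-1/k}N=NK^{-90}.$$
This proves \eqref{goal}. \qed

\section{Sums of products of Kloosterman sums}

In this section we prove Proposition \ref{Ptrace}. We use Deligne's Riemann hypothesis \cite{Del}, perverse sheaves and their weights \cite{BBD}, and the $\ell$-adic Fourier transform \cite{KL,Katz}.

\subsection{Notation}
We may assume that $p$ is odd. Let $\F$ be an extension of $\F_p$ with $Q$ elements, and put $\psi(x)=e(\mathrm{Tr}(x)/p)$ and $\Kl(x)=Q^{-1/2}\sum_{y\ne0}\psi(xy+1/y)$. We extend \eqref{Udef} by
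$$U(a,a')=Q^{-1/2}\Kl\Big(\frac c{aa'}\Big),\qquad\mathsf D_h=\operatorname{diag}(\psi(ha)).$$
For even $k$, with $a_{k+1}=a_1$, we have
\begin{equation}\label{Tk}
\T_k(\mathbf h)=Q^{-k/2}\sum_{\mathbf a\in(\F^\times)^k}\psi(\mathbf h\cdot\mathbf a)\prod_{i=1}^k\Kl\Big(\frac c{a_ia_{i+1}}\Big).
\end{equation}
Orthogonality of characters gives
\begin{equation}\label{U2}
U^2=I-(Q^{-1}+Q^{-2})\mathbf 1\mathbf 1^{\mathsf T}.
\end{equation}
So $U$ is a real symmetric contraction, and $|\T_k|\le Q$. In the next two lemmas $p$ is fixed, $Q$ is large, and the implied constants may depend on $p$ and $k$.

\subsection{Square root cancellation outside codimension two}

\begin{Lemma}\label{codim2}
For even $k\ge4$, we have $\T_k(\mathbf h)\ll1$ for all but $O(Q^{k-2})$ points $\mathbf h\in\F^k$.
\end{Lemma}
\begin{proof}
The product in \eqref{Tk} is the trace function of a lisse sheaf $\mathcal F$ on $\mathbb G_m^k$, pure of weight $0$. Consider the symmetric matrix $\mathsf N(a,a')=U(a,a')^2$. Its singular values are $|Q^{-1}\sum_{x\neq0}\Kl(x)^2\chi(x)|$, where $\chi$ runs over the multiplicative characters. One of them is $1+O(Q^{-1})$, and the others are $O(Q^{-1/2})$. So $\tr\mathsf N^k\to1$. This says that the mean square of the trace function of $\mathcal F$ tends to $1$. Hence $\mathcal F$ is geometrically irreducible.

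Let $\jmath:\mathbb G_m^k\to\mathbb A^k$ be the inclusion. Let $\mathcal K$ and $\mathcal G$ be the Fourier transforms of $\jmath_!\mathcal F[k]$ and $\jmath_{!*}\mathcal F[k]$, normalized by $Q^{-k/2}$. Both are perverse, and $\mathcal K$ has trace function $\T_k$. The sheaf $\mathcal G$ is geometrically simple and pure of weight $k$. It is a quotient of $\mathcal K$, and the kernel $\mathcal K'$ has weights at most $k-1$. Let $Z$ be the support of $\mathcal G$. Then:
\begin{itemize}
\item[(a)] $\mathcal H^{-i}(\mathcal G)$ has weights at most $k-i$. It vanishes for $i>\dim Z$, and its support has dimension less than $i$ for $i<\dim Z$.
\item[(b)] $\mathcal H^{-i}(\mathcal K')$ has weights at most $k-1-i$, and its support has dimension at most $i$.
\end{itemize}
If $Z=\mathbb A^k$, positive weights occur only in dimension at most $k-2$, and the lemma follows.

Write $\|\cdot\|_1$ for the mean absolute value, and $g$ for the trace function of $\mathcal G$. We prove by induction on even $k$ that $\|\T_k\|_1\gg1$, and that $Z=\mathbb A^k$ if $k\ge4$.

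For $k=2$ and $h_1h_2\ne0$, we have
$$\T_2(\mathbf h)=Q^{-1/2}\sum_{x\ne0}\Kl(c/x)^2\Kl(h_1h_2x)\ll1,$$
because the tensor square of the Kloosterman sheaf has irreducible constituents of ranks $1$ and $3$. The bound is trivial if exactly one $h_i$ vanishes, and $\T_2(0)=Q+O(1)$. By Parseval's identity, the mean square of $\T_2$ is $Q^{-2}\sum_{a,a'}\Kl(c/(aa'))^4$, which tends to $2$. Hence $\|\T_2\|_1\gg1$.

Let $k\ge4$. By \eqref{U2},
$$\T_k(h_1,\dots,h_{k-1},0)=\T_{k-2}(h_1+h_{k-1},h_2,\dots,h_{k-2})-(Q^{-1}+Q^{-2})\mathbf 1^{\mathsf T}\mathsf D_{h_1}v,$$
where $\|v\|_2\le\sqrt Q$ and $v$ does not depend on $h_1$. The last term has mean square $O(1/Q)$. By induction,
\begin{equation}\label{hyper}
\big\|\T_k|_{h_k=0}\big\|_1\gg1.
\end{equation}

Suppose that $Z\ne\mathbb A^k$. By \eqref{U2}, the product in \eqref{Tk} depends on $a_k$, so $Z$ is not contained in the hyperplane $h_k=0$. By (a), the support of $\mathcal H^{-i}(\mathcal G)$ then meets this hyperplane in dimension less than $i$, for every $i$. It follows that
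$$\|g\|_1+\big\|g|_{h_k=0}\big\|_1\ll\sum_{i\le\dim Z}Q^{\frac{k-i}2}Q^{i-k}\ll Q^{-1/2}.$$
Let $\mathbb E_i$ denote averaging over $h_i$. It selects the terms with $a_i=0$, so $\T_k=\prod_i(1-\mathbb E_i)g$. Therefore
$$\big\|\T_k|_{h_k=0}\big\|_1\le2^{k-1}\big(\|g|_{h_k=0}\|_1+\|g\|_1\big)\ll Q^{-1/2},$$
contrary to \eqref{hyper}.

Hence $Z=\mathbb A^k$. On a dense open set, $g$ is then bounded and has mean square tending to $1$. By (b), $\|\T_k-g\|_1\ll Q^{-1/2}$. So $\|\T_k\|_1\gg1$, which completes the induction.
\end{proof}

\subsection{An eighth moment}

\begin{Lemma}\label{eighth}
There is an even $k\ge4$, independent of $p$ and $c$, such that $\sum_{\mathbf h\in\F^k}|\T_k(\mathbf h)|^8\ll Q^{k+4}$.
\end{Lemma}
\begin{proof}
Call a function on $\F^\times$ \emph{negligible} if its $\ell^2$ norm is $O(Q^{-1/2})$. Call it \emph{simple} if, up to a negligible function and a constant factor of modulus one, it is of one of two forms:
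\begin{itemize}
\item a point mass $\delta_b$, to which we give rank and conductor $0$;
\item $Q^{-1/2}$ times the trace function of a geometrically irreducible middle-extension sheaf $\mathcal L$ of weight $0$ and bounded conductor.
\end{itemize}
For large $Q$, the rank of a simple function is well defined, by quasi-orthogonality of trace functions.

We have $Uv(a)=\mathsf F\mathsf Fv(c/a)$, where $\mathsf Fv(y)=Q^{-1/2}\sum_{b\ne0}\psi(y/b)v(b)$ is inversion followed by the Fourier transform. The Fourier transform exchanges point masses and additive characters. It sends the other irreducible sheaves to irreducible sheaves, with conductor at most $10$ times the square of the original one \cite[Proposition 8.2]{FKM}. Together with \eqref{U2}, this gives the following.
\begin{itemize}
\item[(i)] Let $v$ be simple. Then $\mathsf D_hv$ is simple. If $\mathcal L$ is geometrically trivial, $Uv$ is negligible. Otherwise $Uv$ is simple and $U^2v-v$ is negligible. The new conductors are bounded in terms of the old one alone.
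\end{itemize}
We also need the rank to grow.
\begin{itemize}
\item[(ii)] If $v$ is simple of rank $\rho$, then $U\mathsf D_hv$ is simple of rank greater than $\rho$ for all but at most $\rho$ values of $h$.
\end{itemize}
For $\rho=0$ the new rank is $2$. For $\rho\ge1$, the twist of $\mathcal L$ by $\psi(hb)$ is totally wild at $\infty$ for all but at most $\rho$ values of $h$. After inversion it is totally wild at $0$. Its Fourier transform then has rank at least $\rho+\mathrm{Swan}_0>\rho$. By Laumon's stationary phase theorem, this transform is again totally wild at $\infty$; see \cite[Sections 7.3--7.5]{Katz} for both facts. So the argument applies also to the second $\mathsf F$, and (ii) follows.

Fix $a\in\F^\times$, and put $v_0=\delta_a$ and $v_i=U\mathsf D_{h_i}v_{i-1}$. Then $\T_k(\mathbf h)$ is the sum over $a$ of $v_k(a)$, and $|v_k(a)|\le1$. We have $v_k(a)\ll Q^{-1/2}$ unless every $v_i$ is simple and $v_k$ has rank $0$.

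In that case, (i) shows that $v_{i-1}-\mathsf D_{-h_i}Uv_i$ is negligible for every $i$. Going backwards from the point mass $v_k$, we see that $v_{k-i}$ has rank at most an integer $C_i$ which depends only on $i$. Define $i_0=0$ and $i_{\nu+1}=i_\nu+C_{i_\nu}+1$, and take an even $k\ge i_4$. For each $\nu=0,1,2,3$, the rank cannot increase at every step $i$ with $k-i_{\nu+1}<i\le k-i_\nu$. So there are four steps at which $h_i$ takes one of the $O(1)$ exceptional values in (ii). These values are determined by $a,h_1,\dots,h_{i-1}$. Hence this case occurs for $O(Q^{k-4})$ points $\mathbf h$.

Thus $\sum_{\mathbf h}|v_k(a)|^8\ll Q^{k-4}$ for each $a$. The lemma follows from H\"older's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{Ptrace}}
Take $k$ from Lemma \ref{eighth}. We follow \cite{Xu} and \cite[Section 2]{FKMS}. By quantitative sheaf theory \cite[Section 6]{QST}, the complexity of the complex $\mathcal K$ in the proof of Lemma \ref{codim2} is bounded independently of $p$ and $c$. Consequently $\mathbb A^k_{\F_p}$ has a partition into smooth connected locally closed subvarieties on which the cohomology sheaves of $\mathcal K$ are lisse. The number of strata, their degrees and the ranks of these sheaves are bounded in terms of $k$ alone.

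Let $Z$ be a stratum containing an $\F_p$-point at which $\T_k\ne0$. It is geometrically irreducible. Decompose the class of $\mathcal K|_Z$ in the Grothendieck group according to weights, which are integers. Let $w$ be the largest weight whose part is nonzero. Then $|\T_k|\le Cp^{w/2}$ on $Z(\F_p)$, with $C$ depending only on $k$, and likewise $|\T_k|\le CQ^{w/2}$ on $Z(\F)$. By Deligne's theorem and orthogonality,
$$\limsup_{Q\to\infty}\ Q^{-\dim Z-w}\sum_{\mathbf h\in Z(\F)}|\T_k(\mathbf h)|^2>0.$$
So for infinitely many $Q$ we have $|\T_k|\gg Q^{w/2}$ at $\gg Q^{\dim Z}$ points.

If $w\ge1$, Lemma \ref{codim2} gives $\dim Z\le k-2$. If $w\ge2$, Lemma \ref{eighth} gives $\dim Z\le k-4$. We take $Z_2$ to be the union of the closures of the strata with $w\ge1$, and $Z_4$ the union of those with $w\ge2$. \qed

\begin{thebibliography}{99}
\bibitem{BBMZ} S. Baier, T. D. Browning, G. Marasingha and L. Zhao, \emph{Averages of shifted convolutions of $d_3(n)$}, Proc. Edinb. Math. Soc. 55 (2012).
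\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{DLY} A. Dasgupta, W. H. Leung and M. P. Young, \emph{The second moment of the $GL_3$ standard $L$-function on the critical line}, preprint (2024).
\bibitem{Del} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DFI} W. Duke, J. Friedlander and H. Iwaniec, \emph{Representations by the determinant and mean values of $L$-functions}, in London Math. Soc. Lecture Note Ser. 237 (1997).
\bibitem{FKM} \'E. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25 (2015).
\bibitem{FKMS} \'E. Fouvry, E. Kowalski, Ph. Michel and W. Sawin, \emph{Bilinear forms with trace functions}, arXiv:2511.09459.
\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.
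\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.
\bibitem{Katz} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.
\bibitem{KL} N. M. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).
\bibitem{Kim} J. Kim, \emph{On the asymptotics of the shifted sums of Hecke eigenvalue squares}, Forum Math.; arXiv:2011.06142.
\bibitem{MRT1} K. Matom\"aki, M. Radziwi\l\l{} and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. Lond. Math. Soc. 118 (2019).
\bibitem{MRT2} K. Matom\"aki, M. Radziwi\l\l{} and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions II. Divisor correlations in short ranges}, Math. Ann. 374 (2019).
\bibitem{Miller} S. D. Miller, \emph{Cancellation in additively twisted sums on $GL(n)$}, Amer. J. Math. 128 (2006).
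\bibitem{MS} S. D. Miller and W. Schmid, \emph{Automorphic distributions, $L$-functions, and Voronoi summation for $GL(3)$}, Ann. of Math. 164 (2006).
\bibitem{Mont} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, 1971.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. 8 (1974).
\bibitem{Munshi} R. Munshi, \emph{Shifted convolution sums for $GL(3)\times GL(2)$}, Duke Math. J. 162 (2013).
\bibitem{OAI} OpenAI, \emph{Weighted dilation graphs, smooth shifted primes and totient fibers}, preprint (2026).
\bibitem{PP} R. Pal and S. Pal, \emph{On shifted convolution sums of $GL(3)$-Fourier coefficients with an average over shifts}, arXiv:2510.15799.
\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an and E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).
\bibitem{Walsh} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439.
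\bibitem{Xu} J. Xu, \emph{Stratification for multiplicative character sums}, Int. Math. Res. Not. (2020).
\bibitem{Young} M. P. Young, \emph{The large sieve for self-dual Eisenstein series of varying levels}, arXiv:2208.03358.
\end{thebibliography}
\end{document}
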